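\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm2}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\HH}{\mathrm H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{De\,Rham--Betti classes with integral coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a product of elliptic curves over $\Qb$. De\,Rham--Betti classes on $X$ with coefficients in a subfield of $\Qb$ are linear combinations of algebraic classes, by a theorem of Kreutz, Shen and Vial together with a recently announced theorem on CM periods. We replace the field by an arbitrary subring $R\subseteq\Qb$, for instance $\Z$. We show that $R$-de\,Rham--Betti classes of dimension or codimension at most $3$ are $R$-linear combinations of classes of abelian subvarieties. The same holds in every degree if each isogeny class without CM contributes at most four isomorphism classes of factors. We also determine exactly the pairs $(X,R)$ for which divisor classes generate. The proofs establish the integral Hodge conjecture in the same cases. Finally, we show that the integral statement fails over $\Q$.
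\end{abstract}
\maketitle

\section{Introduction}

We view $\Qb$ inside $\C$. The letter $K$ denotes a subfield of $\Qb$, and $R$ a subring of $\Qb$.
\medskip

\paragraph{\textbf{$R$-de\,Rham--Betti classes}}
Let $X$ be an abelian variety over $K$. An \emph{$R$-de\,Rham--Betti class} on $X$ is an element of $\HH^j_{\mathrm B}(X,\Z(k))\otimes R$ that the comparison isomorphism carries into $\HH^j_{\mathrm{dR}}(X/K)$. It is \emph{$R$-algebraic} if it is an $R$-linear combination of classes of algebraic cycles on $X$.

Suppose that $X$ is a product of elliptic curves over $\Qb$. Kreutz, Shen and Vial \cite[Thm.~2]{KSV} show that $R$-de\,Rham--Betti classes on $X$ are $R$-algebraic if $R$ is a field containing at most one of the CM fields of the factors. For $R=\Q$, Kahn \cite{Kahn} gives another proof, which shows directly that divisor classes generate. The restriction on the field disappears as a consequence of the results on periods announced by OpenAI \cite{OpenAI}; see \S\ref{SS:Hodge}. We claim no credit for that step.

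None of these results controls denominators, and denominators can be necessary. Indeed, Engel, de Gaay Fortman and Schreieder \cite{EGFS} disproved the integral Hodge conjecture for very general principally polarized abelian varieties of dimension at least $4$. For arbitrary products of elliptic curves, the only cases of that conjecture known to us are divisors and one-cycles, the latter by Beckmann and de Gaay Fortman \cite{BGF}.
\medskip

\paragraph{\textbf{$R$-de\,Rham--Betti classes on products of elliptic curves}}
Our main result allows any ring of coefficients and any collection of CM factors.

\begin{thm2}[see Theorem~\ref{T:A}]\label{T:1}
Let $X=E_1\times\dots\times E_g$ be a product of elliptic curves over $\Qb$, and let $R\subseteq \Qb$ be any subring.
\begin{enumerate}[(i)]
\item If $k\le 3$ or $k\ge g-3$, every $R$-de\,Rham--Betti class in $\HH^{2k}_{\mathrm B}(X,\Z(k))\otimes R$ is an $R$-linear combination of classes of abelian subvarieties.
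\item The same holds for all $k$ if, for each isogeny class without CM, the factors $E_i$ in that class satisfy one of the following conditions:
\begin{enumerate}[(a)]
\item they fall into at most four isomorphism classes, with arbitrary multiplicities;
\item they are the quotients $E/C_1,\dots,E/C_n$ of one curve $E$ by finite cyclic subgroups with $C_i\cap C_j=0$ for $i\ne j$;
\item there are at most seven of them.
\end{enumerate}
\end{enumerate}
\end{thm2}

Theorem~\ref{T:1} and Theorem~\ref{T:2} below are independent of \cite{OpenAI} if $R\subseteq\Q$, or if at most one CM field occurs. In the other cases they use one statement, Theorem~\ref{T:CM}, which rests on that unrefereed work. Their counterparts for integral Hodge classes on complex products use no transcendence.
\medskip

\paragraph{\textbf{Generation by divisor classes}}
Over a field of coefficients all these classes are polynomials in divisor classes. Over a ring this can fail, and we determine exactly when. Fix a prime $\ell$ and an isogeny class without CM, represented by a curve $E$. For each factor $E_i$ in this class, an isogeny $E\to E_i$ makes $\HH^1_{\mathrm B}(E_i,\Z_{(\ell)})$ a lattice in $\HH^1_{\mathrm B}(E,\Q)$. This lattice is well defined up to homothety, so it is a vertex of the Bruhat--Tits tree of $\mathrm{PGL}_2(\Q_\ell)$; see \cite[Ch.~II, \S1]{Serre}. These vertices span a finite subtree. Let $\Sigma(X)$ be the finite set of primes $\ell$ for which the subtree of some isogeny class has at least four leaves.

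\begin{thm2}[see Theorem~\ref{T:D} and Proposition~\ref{P:field}]\label{T:2}
Let $X$ be a product of elliptic curves over $\Qb$.
\begin{enumerate}[(i)]
\item The $R$-algebra of $R$-de\,Rham--Betti classes on $X$ is generated by divisor classes if and only if every prime of $\Sigma(X)$ is invertible in $R$.
\item If the factors without CM have their $j$-invariants in $K$, then every odd prime $\ell\in\Sigma(X)$ satisfies $\sqrt{(-1)^{(\ell-1)/2}\ell}\in K$.
\end{enumerate}
\end{thm2}

For example, on every product of elliptic curves over $\Qb$ with rational $j$-invariants, all $\Z[\frac12]$-de\,Rham--Betti classes are $\Z[\frac12]$-algebraic.
\medskip

\paragraph{\textbf{The field of definition}}
With rational coefficients one descends from $\Qb$ to $K$ by averaging. With integral coefficients no such descent is possible.

\begin{thm2}[see \S\ref{S:Q}]\label{T:3}
Let $E$ be the curve $y^2=x^3-x$ over $\Q$. There is a $\Z$-de\,Rham--Betti class of codimension $2$ on $E^4$ that is not the class of an algebraic cycle defined over $\Q$, or even over $\R$.
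\end{thm2}

The optimal statement would be that Theorem~\ref{T:1}(ii) needs no hypothesis. We have not proved this. The first case left open is codimension $4$ on a product of eight isogenous curves without CM, at the primes of $\Sigma(X)$. For an abelian variety that is only isogenous to a product, our results apply once the degree of the isogeny is inverted in $R$.
\medskip

\paragraph{\textbf{Outline}}
In \S\ref{S:red} we reduce to a question about invariant tensors in a product of rank-two lattices. Divisor classes are treated in \S\ref{S:div}. The key step is in \S\ref{S:sub}: certain determinants remain algebraic after division by their content, and there are enough of them. Theorem~\ref{T:3} is proved in \S\ref{S:Q}.

\section{De\,Rham--Betti classes and lattices}\label{S:red}

\subsection{From de\,Rham--Betti classes to Hodge classes}\label{SS:Hodge}
We use two transcendence results.

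\begin{thm}[Kreutz--Shen--Vial \cite{KSV}]\label{T:KSV}
Let $X$ be a product of elliptic curves over $\Qb$. Assume either that $L=\Q$, or that $L=\Qb$ and no factor has CM. Then the de\,Rham--Betti group of $X$ with $L$-coefficients is the Mumford--Tate group $\mathrm{MT}(X)_L$.
\end{thm}

\begin{thm}[OpenAI \cite{OpenAI}]\label{T:CM}
Let $\omega_1,\dots,\omega_s$ be nonzero periods of invariant differentials, defined over $\Qb$, on pairwise non-isogenous CM elliptic curves. Then $\pi,\omega_1,\dots,\omega_s$ are algebraically independent.
\end{thm}

Theorem~\ref{T:CM} follows from the form of the results of \cite{OpenAI} recorded in \cite[Thm.~1.2]{Xiang} and from the Chowla--Selberg formula; see also \cite[\S3]{Wang}. For $s=1$ it is Chudnovsky's theorem.

Write $\Hdg^k(X)$ for the group of integral Hodge classes of codimension $k$.

\begin{prop}\label{P:Hodge}
Let $X$ be a product of elliptic curves over $\Qb$. The module of $R$-de\,Rham--Betti classes in $\HH^j_{\mathrm B}(X,\Z(k))\otimes R$ is $\Hdg^k(X)\otimes R$ if $j=2k$, and is zero otherwise.
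\end{prop}

\begin{proof}
Since $\Hdg^k(X)$ is a direct summand of $\HH^{2k}_{\mathrm B}(X,\Z(k))$, it suffices to treat a field containing $R$. For $\Q$, apply Theorem~\ref{T:KSV}.

For $\Qb$, let $G\subseteq M=\mathrm{MT}(X)_{\Qb}$ be the de\,Rham--Betti group. The derived group of $M$ is a product of copies of $\mathrm{SL}_2$, one for each isogeny class without CM. By Theorem~\ref{T:KSV} applied to the factors without CM, it is also the derived group of $G$. The characters of $M$ are generated by the Tate character and one eigencharacter for each CM isogeny class. Their periods are $2\pi i,\omega_1,\dots,\omega_s$. A character that is trivial on $G$ has an algebraic period, so it is trivial by Theorem~\ref{T:CM}. Thus $G=M$, and the two groups have the same invariants.
\end{proof}

\subsection{Reduction to one prime and one isogeny class}
In the rest of \S\ref{S:red} and in \S\S\ref{S:div}--\ref{S:sub}, $X=E_1\times\dots\times E_g$ is a product of complex elliptic curves unless stated otherwise. We omit Tate twists. Let $D^*(X)\subseteq \HH^*(X,\Z)$ be the subring generated by divisor classes. Let $A^*(X)$ be the subgroup generated by classes of abelian subvarieties.

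The classes of abelian subvarieties are, up to sign, the generators of the groups $\det(U\cap\HH^1(X,\Z))$, where $U$ runs through the sub-Hodge structures of $\HH^1(X,\Q)$. Hence $A^*$ is stable under cup product and under pull-back by homomorphisms. It is clearly stable under push-forward by homomorphisms. If $e_i$ is the endomorphism of $X$ that kills the $i$-th factor, the K\"unneth projectors of that factor are $e_i^*$, $e_{i*}$ and $1-e_i^*-e_{i*}$. So they preserve $A^*(X)$. The N\'eron--Severi group is generated by pull-backs of points and of graphs of homomorphisms, and therefore
\[
D^k(X)\subseteq A^k(X)\subseteq \Hdg^k(X).
\]
These inclusions have finite index \cite{Imai,Kahn}. If $X$ is defined over $\Qb$, so are its abelian subvarieties. A finite abelian group vanishes after tensoring with $R$ if and only if its order is invertible in $R$. By Proposition~\ref{P:Hodge}, Theorems~\ref{T:1} and~\ref{T:2}(i) are thus statements about the primes that divide the orders of $\Hdg^k/A^k$ and $\Hdg^k/D^k$.

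Fix a prime $\ell$. Put $\cO=\Z_{(\ell)}$ and $\Lambda_i=\HH^1(E_i,\cO)$, and let $|\cdot|$ be the $\ell$-adic absolute value. For a set $S$ of indices, let
\[
\cD_S\subseteq\cA_S\subseteq\cH_S\subseteq\bigotimes_{i\in S}\Lambda_i
\]
be the intersections of this K\"unneth summand with $D^*\otimes\cO$, $A^*\otimes\cO$ and $\Hdg^*\otimes\cO$. By the Lefschetz $(1,1)$-theorem, $\cD_S$ is spanned by the products of elements of the modules $\cH_{\{i,j\}}$, taken along the perfect matchings of $S$.

\begin{lem}\label{L:red}
Suppose that $\cA_S=\cH_S$ whenever $S$ indexes mutually isogenous factors and $\#S$ is even and at most $2\min(k,g-k)$. Then $\Hdg^k(X)/A^k(X)$ has order prime to $\ell$. The same holds with $\cD$ and $D$ in place of $\cA$ and $A$.
\end{lem}

\begin{proof}
The group $\HH^{2k}(X,\cO)$ is the sum of the Hodge structures $\bigotimes_{S}\Lambda_i\otimes\bigotimes_{S'}\HH^2(E_i,\cO)$, with $S\cap S'=\emptyset$ and $\#S+2\#S'=2k$. In particular $\#S\le2\min(k,g-k)$. The second factor is generated by a product of divisor classes.

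By \cite{Imai}, the Hodge group of $X$ is the product of the Hodge groups of its isogeny classes. Each of these is $\mathrm{SL}_2$ or a norm-one torus, and contains $-1$. A tensor product of saturated sublattices is saturated. Hence $\cH_S=\bigotimes_a\cH_{S_a}$, where $S=\coprod S_a$ is the partition into isogeny classes, and $\cH_{S_a}=0$ if $\#S_a$ is odd.
\end{proof}

In the local statements below we therefore take $S=\{1,\dots,n\}$ with $n=2k$, we assume that $E_1,\dots,E_n$ are isogenous, and we drop $S$ from the notation. We identify each $\HH^1(E_i,\Q)$ with one Hodge structure $V$. Each $\Lambda_i$ may be replaced by its image under a Hodge automorphism of $V$. If the curves do not have CM, then $\cH\otimes\Q=(V^{\otimes n})^{\mathrm{SL}(V)}$. Its dimension is the Catalan number $\frac1{k+1}\binom{2k}k$.

\subsection{Leading sets}
Let $\cO'$ be a discrete valuation ring dominating $\cO$. Choose an ordered basis $(x_i,u_i)$ of each $\Lambda_i\otimes\cO'$. For $T\subseteq\{1,\dots,n\}$, let $u_T$ be the tensor with $u_i$ in the positions $i\in T$ and $x_i$ elsewhere. These tensors form a basis of $\bigotimes\Lambda_i\otimes\cO'$.

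An element $f$ of this module is \emph{primitive} if its reduction $\bar f$ modulo the maximal ideal is nonzero. Among the sets $T$ for which $u_T$ occurs in $\bar f$, keep those of least cardinality. The \emph{leading set} of $f$ is the one among them that maximizes $\sum_{i\in T}2^i$. For tensors on disjoint sets of indices, the leading set of the product is the union of the leading sets.

\begin{lem}\label{L:crit}
Let $\mathcal B\subseteq\cH$ be a submodule. If $\mathcal B\otimes\cO'$ contains $\rk\cH$ elements with linearly independent reductions, then $\mathcal B=\cH$. This applies to primitive elements with distinct leading sets.
\end{lem}

\begin{proof}
Such elements span a saturated submodule of rank $\rk\cH$, which must be $\cH\otimes\cO'$. The extension $\cO\to\cO'$ is faithfully flat.
\end{proof}

\section{Products of divisor classes}\label{S:div}

When all the lattices coincide, Proposition~\ref{P:three} below is a case of the characteristic-free invariant theory of De Concini and Procesi \cite{DCP}. We adapt Rumer's classical basis of non-crossing matchings to unequal lattices.

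\subsection{Elliptic curves with complex multiplication}

\begin{prop}\label{P:CM}
If the $E_i$ have CM, then $\cD=\cH$.
\end{prop}

\begin{proof}
Identify $V$ with the CM field $F$, and write $\cO_F=\Z[\vartheta]$. A lattice in $F$ is an invertible module over its ring of multipliers, which here is semilocal. So the lattice is principal. After multiplication by an element of $F^\times$ we have $\Lambda_i=\cO+\cO\,\ell^{e_i}\vartheta$ with $e_i\ge0$. Number the curves so that $e_1\ge\dots\ge e_n$.

Let $\cO'$ be the localization of $\cO_F$ at a prime above $\ell$. In $V\otimes F$ write $1=y-x$, where $x$ and $y$ are eigenvectors of $\vartheta$ with eigenvalues $\vartheta_1$ and $\vartheta_2$. Put $r_i=\ell^{e_i}(\vartheta_2-\vartheta_1)$. Then $\Lambda_i\otimes\cO'$ has the basis $r_ix,\ y-x$. After rescaling, take $x_i=x$ and $u_i=(y-x)/r_i$.

The space $\cH\otimes F$ is spanned by the tensors with $k$ factors $x$ and $k$ factors $y$, so it has dimension $\binom{2k}k$. For $i<j$, the module $\cH_{\{i,j\}}\otimes\cO'$ contains
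\[
x\otimes y=x_i\otimes x_j+r_j\,x_i\otimes u_j
\qquad\text{and}\qquad
\frac{x\otimes y-y\otimes x}{r_j}=x_i\otimes u_j-\frac{r_i}{r_j}\,u_i\otimes x_j .
\]
Their leading sets are $\emptyset$ and $\{j\}$.

Let $T\subseteq\{1,\dots,n\}$ contain at most half of every initial segment. Then there is a perfect matching in which each element of $T$ is paired with a smaller element outside $T$. Use the second tensor on these pairs and the first tensor on the other pairs. The product has leading set $T$. By the ballot theorem there are $\binom{2k}k$ such sets $T$, and Lemma~\ref{L:crit} applies.
\end{proof}

\subsection{Elliptic curves without complex multiplication}
Every path in the tree starting at $\Lambda_0$ consists of lattices $\cO x+\cO\,\ell^{-e}y$, $e=0,1,\dots$, for some basis $x,y$ of $\Lambda_0$. Its first edge corresponds to the line spanned by $\bar y$ in $\Lambda_0/\ell\Lambda_0$.

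\begin{prop}\label{P:three}
If the $E_i$ do not have CM and the subtree spanned by the $\Lambda_i$ has at most three leaves, then $\cD=\cH$.
\end{prop}

\begin{proof}
The subtree is covered by three paths that leave a vertex $\Lambda_0$ along distinct edges. Assign each index to a path containing its lattice. Number the indices so that each path receives an interval, along which the distance $e_i$ from $\Lambda_0$ is non-increasing. If $i$ is assigned to the path with basis $x,y$, put $x_i=x$ and $u_i=\ell^{-e_i}y$.

Let $\epsilon\in\Lambda_0\otimes\Lambda_0$ generate the alternating tensors. If $i<j$ lie in the same interval, then $\ell^{-e_j}\epsilon$ is a unit multiple of $x_i\otimes u_j-\ell^{e_i-e_j}u_i\otimes x_j$. It has leading set $\{j\}$. If $i$ and $j$ lie in different intervals, the two vectors $\bar y$ are independent. So the coefficient of $x_i\otimes x_j$ in $\epsilon$ is a unit, and $\epsilon$ has leading set $\emptyset$.

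Each non-crossing perfect matching of $\{1,\dots,n\}$ thus gives a primitive element of $\cD$. Its leading set consists of the right endpoints of the pairs contained in one interval. Such a pair encloses only pairs of the same kind, so these pairs are recovered from the leading set by matching brackets. The other pairs join different intervals. The number joining any two of the three intervals is determined, and the non-crossing condition then determines the pairs. Hence the leading sets are distinct. The number of non-crossing matchings is the Catalan number, and Lemma~\ref{L:crit} applies.
\end{proof}

\begin{thm}\label{T:D}
Let $X$ be a product of complex elliptic curves. A prime $\ell$ divides the order of $\Hdg^*(X)/D^*(X)$ if and only if $\ell\in\Sigma(X)$. In that case it already divides the order of $\Hdg^2(X)/D^2(X)$.
\end{thm}

\begin{proof}
If $\ell\notin\Sigma(X)$, apply Lemma~\ref{L:red} and Propositions~\ref{P:CM} and~\ref{P:three}.

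Conversely, let $\Lambda_1,\dots,\Lambda_4$ be four leaves of one subtree. For $i\neq j$ write $\Lambda_i=\cO x+\cO y$ and $\Lambda_j=\cO x+\cO y'$, with $y'=\ell^{-e}y$ and $e\ge1$. Then $\cH_{\{i,j\}}$ is generated by $\ell^e x\otimes y'-y\otimes x$. Its reduction is the pure tensor $-\bar y\otimes\bar x$. The two factors span the lines given by the first and last edges of the path from $\Lambda_i$ to $\Lambda_j$. At a leaf this line does not depend on the other index. Hence the image of $\cD_{\{1,2,3,4\}}$ modulo $\ell$ has dimension $1$, whereas $\cH_{\{1,2,3,4\}}$ is saturated of rank $2$.
\end{proof}

\begin{prop}\label{P:field}
Suppose that the factors of $X$ without CM have their $j$-invariants in $K$. If $\ell\in\Sigma(X)$ is odd, then $\sqrt{(-1)^{(\ell-1)/2}\ell}\in K$.
\end{prop}

\begin{proof}
Choose models over $K$ of the factors in an isogeny class without CM, and let $E$ be one of them. The group $\Gamma=\mathrm{Gal}(\Qb/K)$ acts by signs on $\mathrm{Hom}(E_{\Qb},E_{i,\Qb})\simeq\Z$. So it preserves the lattice of each $E_i$ in $\HH^1(E_{\Qb},\Q_\ell)$, and it fixes the subtree they span pointwise.

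A subtree with four leaves has a vertex of valence at least $3$. On the reduction of the corresponding lattice, $\Gamma$ fixes three lines and hence acts by scalars. Taking determinants, the cyclotomic character modulo $\ell$ takes square values on $\Gamma$. Thus $\Gamma$ fixes the quadratic subfield of $\Q(\mu_\ell)$.
\end{proof}

Together with Proposition~\ref{P:Hodge}, this proves Theorem~\ref{T:2}.

\section{Classes of abelian subvarieties}\label{S:sub}

Assume that $E_1,\dots,E_n$ do not have CM. Fix a basis $x,y$ of $V$. After a homothety, $\Lambda_i$ has a basis $x,\ (y-c_ix)/r_i$ with $c_i\in\Q$ and $r_i\in\ell^{\Z}$. Replacing $x$ by $1$ and $y$ by $z_i$ in the $i$-th factor, we identify $V^{\otimes n}$ with the space of polynomials of degree at most $1$ in each of $z_1,\dots,z_n$.

\subsection{Determinants divided by their content}
We start with a lemma on matrices. It is a valuative form of the fact that cycle products are integral over principal minors; compare \cite{LS}.

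\begin{lem}\label{L:minors}
If all principal minors of $P\in\mathrm M_n(\Q)$ lie in $\cO$, then $P$ is conjugate to a matrix in $\mathrm M_n(\cO)$ by a rational diagonal matrix.
\end{lem}

\begin{proof}
The \emph{mean} of a cycle $(i_1,\dots,i_s)$ of distinct indices, $s\geq 1$, is $|P_{i_1i_2}\cdots P_{i_si_1}|^{1/s}$. Let $\mu$ be the maximum of $1$ and all the means. Give the arc $(i,j)$ the weight $|P_{ij}|/\mu$. Let $p_j$ be the largest product of weights along a path ending at $j$, the empty path included. This maximum exists, because removing a cycle does not decrease the product. We have
\[
p_i\,|P_{ij}|\,p_j^{-1}\le\mu\qquad\text{for all }i,j.
\]
If $\mu=1$, the $p_i$ are powers of $\ell$ and we are done.

Suppose $\mu>1$, and call an arc \emph{tight} if equality holds above. A cycle has mean $\mu$ exactly when all its arcs are tight. Take a shortest such cycle, with vertex set $S$. Any other tight arc between elements of $S$ would close a shorter one. So in the expansion of the principal minor indexed by $S$, this cycle gives a term of absolute value $\mu^{\#S}>1$, and all other terms are smaller. This contradicts the hypothesis.
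\end{proof}

For row vectors $w_1,\dots,w_n\in\Q^k$, let $\delta(w)\in V^{\otimes n}$ be the determinant of the $n\times n$ matrix whose $i$-th row is $(w_i,\ z_iw_i)$.

\begin{prop}\label{P:det}
Every rational multiple of $\delta(w)$ that lies in $\bigotimes\Lambda_i$ belongs to $\cA$.
\end{prop}

\begin{proof}
We may assume $\delta(w)\neq0$. Consider the morphism of Hodge structures
\[
\psi_w\colon V\otimes\Q^k\longrightarrow V^{\oplus n}=\HH^1(E_1\times\dots\times E_n,\Q),
\qquad v\otimes a\longmapsto(\langle a,w_i\rangle\, v)_i .
\]
Write the images of a basis as the rows of an $n\times2n$ matrix, using the bases of the $\Lambda_i$. There are two columns for each index $i$. The maximal minors are the coordinates of the wedge product of the rows. The K\"unneth component of this product in $V^{\otimes n}$ is a nonzero multiple of $\delta(w)$. Its coordinates are the \emph{transversal} minors, those that use one column for each $i$.

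Choose a transversal minor of largest absolute value. After row operations and a reordering of the columns, the matrix becomes $(1\mid P)$, where the first block is the chosen minor and the $i$-th column of each block belongs to the index $i$. The transversal minors are now the principal minors of $P$, up to sign. By our choice they lie in $\cO$.

Multiplying the $w_i$ by nonzero scalars does not change the line spanned by $\delta(w)$, and it conjugates $P$ by a diagonal matrix. By Lemma~\ref{L:minors} we may therefore assume $P\in\mathrm M_n(\cO)$. The rows of $(1\mid P)$ are then a basis of the intersection of $\bigoplus\Lambda_i$ with the sub-Hodge structure $\operatorname{im}\psi_w$. So their wedge product is a unit multiple of the class of an abelian subvariety. Its K\"unneth component lies in $\cA$. It is a multiple of $\delta(w)$ with one coordinate equal to $\pm1$, so it generates $\Q\,\delta(w)\cap\bigotimes\Lambda_i$.
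\end{proof}

\subsection{The classes $\theta_S$}
To avoid problems with small residue fields, we adjoin indeterminates $s_1,\dots,s_n$. Let $\cO'$ be the localization of $\cO[s_1,\dots,s_n]$ at the prime ideal $(\ell)$, with the Gauss absolute value. Put
\[
t_i=c_i+r_is_i,\qquad u_i=\frac{z_i-t_i}{r_i}.
\]
Then $(1,u_i)$ is a basis of $\Lambda_i\otimes\cO'$, and for $i\neq j$ we have
\begin{equation}\label{E:dist}
|t_i-t_j|=\max(|c_i-c_j|,|r_i|,|r_j|).
\end{equation}
For a set $S$ of $2m$ indices, $m\geq 1$, define
\[
\Theta_S=\det\big(1,\ t_i,\ \dots,\ t_i^{m-1},\ z_i,\ z_it_i,\ \dots,\ z_it_i^{m-1}\big)_{i\in S}.
\]
Determinants of this shape are the generators of Cox rings found by Castravet and Tevelev \cite{CT}. Their initial terms were studied by Sturmfels and Xu \cite{SX}. We use no result of those papers.

Write $\Delta_T$ for the Vandermonde determinant of $(t_i)_{i\in T}$, and $r_T=\prod_{i\in T}r_i$. Substitute $z_i=t_i+r_iu_i$ in $\Theta_S$. Column operations turn the last $m$ columns into $r_iu_it_i^a$ for $0\le a\le m-2$, and $t_i^m+r_iu_it_i^{m-1}$. Laplace expansion then gives
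\begin{equation}\label{E:Theta}
\Theta_S=\sum_{T\subseteq S,\ \#T\in\{m-1,m\}}\pm\,\Delta_T\,\Delta_{S\smallsetminus T}\,r_T\,u_T .
\end{equation}
In particular $\Theta_S\ne0$. Let $\theta_S$ be the primitive element of $\ell^{\Z}\Theta_S$.

\begin{lem}\label{L:theta}
We have $\theta_S\in\cA_S\otimes\cO'$.
\end{lem}

\begin{proof}
The vector $(1,t_i,\dots,t_i^{m-1})$ is a polynomial in $s_i$ alone. By multilinearity of the determinant in its rows, the coefficient of each monomial in the $s_i$ in $\theta_S$ is a rational multiple of some $\delta(w)$ with $w_i\in\Q^m$. These coefficients lie in $\bigotimes_S\Lambda_i$ by the definition of the Gauss absolute value. So they lie in $\cA_S$ by Proposition~\ref{P:det}.
\end{proof}

\subsection{At most six factors}

\begin{prop}\label{P:six}
If $n\le6$, then $\cA=\cH$.
\end{prop}

\begin{proof}
We regard tensors as polynomials in the $u_i$. By \eqref{E:dist}, each $\theta_{\{i,j\}}$ has a unit constant term. The case $n=2$ is clear. For $n=4$ the rank is $2$. The elements $\theta_{\{1,2\}}\theta_{\{3,4\}}$ and $\theta_{\{1,2,3,4\}}$ have independent reductions, because the second is primitive without constant term.

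Let $n=6$, so that the rank is $5$. We first show that the linear part of $\theta_S$ is primitive if $S=\{i,j,p,q\}$. Write $t_{ij}=t_i-t_j$. By \eqref{E:Theta}, the coefficients of $u_iu_j$ and of $u_i$ in $\Theta_S$ are
\[
\pm\, r_ir_j\,t_{ij}t_{pq}\qquad\text{and}\qquad\pm\, r_i\,t_{jp}t_{jq}t_{pq}.
\]
By the ultrametric inequality we may assume $|t_{ij}|\le|t_{jp}|$, after exchanging $i$ and $j$ if necessary. Also $|r_j|\le|t_{jq}|$ by \eqref{E:dist}. So each quadratic coefficient is bounded by a linear one, as required.

Let $N$ be the space of linear forms $\sum_{i=1}^6a_iu_i$ over the fraction field of $\cO'$ such that $\sum_i a_it_i^e/r_i=0$ for $e=0,1,2$. It has dimension $3$. The elements of $N$ supported on a given set $S$ of four indices form a line. This line is spanned by the linear part of $\Theta_S$, which is $\det(1,t_i,r_iu_i,t_i^2)_{i\in S}$.

The saturated lattice $N\cap\cO'^6$ has a basis that restricts to the standard basis on some three coordinates. The three basis vectors are therefore supported on sets $S_1,S_2,S_3$ of four indices. Up to units, they are the linear parts of the products $\theta_{S_a}\theta_{S_a^c}$. Now consider the five elements
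\[
\theta_{\{1,2\}}\theta_{\{3,4\}}\theta_{\{5,6\}},\qquad
\theta_{S_a}\theta_{S_a^c}\quad(a=1,2,3),\qquad
\theta_{\{1,\dots,6\}}.
\]
Modulo $\ell$, the first has a nonzero constant term. The next three have no constant term and have independent linear parts. The last is nonzero and has no term of degree less than $2$. We conclude by Lemmas~\ref{L:theta} and~\ref{L:crit}.
\end{proof}

\subsection{Four lattices with arbitrary multiplicities}

\begin{prop}\label{P:four}
If the $\Lambda_i$ occupy at most four vertices of the tree, then $\cA=\cH$.
\end{prop}

\begin{proof}
By Proposition~\ref{P:three} we may assume that exactly four lattices $L_1,\dots,L_4$ occur. Let $I_a$ be the set of indices $i$ with $\Lambda_i=L_a$.
\smallskip

\emph{Step 1: passing to symmetric powers.} A \emph{cup diagram} $c$ on $I_a$ is a set of disjoint non-crossing pairs, none of which encloses an unpaired index. Let $d(c)$ be the number of unpaired indices. Let $\epsilon_c$ be the product, over the pairs of $c$, of the divisor class $x\otimes u-u\otimes x$, where $(x,u)$ is a basis of $L_a$.

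For $0\le j\le d(c)$, multiply $\epsilon_c$ by $u$ on the first $j$ unpaired indices and by $x$ on the others. By matching brackets, every subset of $I_a$ is the leading set of exactly one such tensor. So these tensors form a basis of $L_a^{\otimes I_a}$.

Exchanging two consecutive unpaired positions changes a tensor $\epsilon_c\otimes v$ by a tensor $\epsilon_{c'}\otimes v'$, where $c'$ has one more pair. Filter $L_a^{\otimes I_a}$ by the spans of the tensors $\epsilon_c\otimes v$ with at least a given number of pairs. By descending induction, each step is spanned by the basis elements with at least that many pairs. The associated graded module is $\bigoplus_c\Sym^{d(c)}L_a$. Consequently $\bigotimes\Lambda_i$ has a filtration by direct summands with associated graded module
\begin{equation}\label{E:graded}
\bigoplus_{(c_1,\dots,c_4)}\ \bigotimes_{a=1}^4\Sym^{d(c_a)}L_a .
\end{equation}
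Over $\Q$ the filtration is $\mathrm{SL}(V)$-stable. So $\rk\cH$ is the sum of the dimensions of the rational invariants of the summands.
\smallskip

\emph{Step 2: lifting the invariants of a summand.} The ring of $\mathrm{SL}_2$-invariants of four vectors is generated by the brackets $[ab]$, which satisfy $[13][24]=[12][34]+[14][23]$. So the invariants of a given multidegree are spanned by the bracket monomials not divisible by $[13][24]$. The multidegree determines the difference between the exponents of any two complementary brackets. Hence these monomials, if there are any, are
\[
G\cdot([12][34])^{m-j}([14][23])^j\qquad(0\le j\le m)
\]
for one bracket monomial $G$ and one integer $m\geq 0$.

Fix a summand of \eqref{E:graded} with nonzero invariants, and take the corresponding $G$ and $m$. Split its unpaired indices into pairs as prescribed by $G$, and into $m$ quadruples that meet each $I_a$ once. Let $\alpha,\beta$ be a basis of the invariants in $L_1\otimes L_2\otimes L_3\otimes L_4$. They are algebraic by Proposition~\ref{P:six}. Multiply $\epsilon_{c_1}\cdots\epsilon_{c_4}$ by a primitive divisor class on each new pair, by $\alpha$ on $m-j$ quadruples, and by $\beta$ on the other $j$. This gives $m+1$ elements of $\cA$.

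Their images in the reduction of our summand are the polynomials $\bar\gamma\,\bar\alpha^{m-j}\bar\beta^j$ in the domain $\Sym(\bigoplus_a L_a/\ell L_a)$, with $\bar\gamma\ne0$. They are linearly independent because $\bar\alpha/\bar\beta$ is not constant. Doing this for all summands produces at least $\rk\cH$ elements of $\cA$ with independent reductions. Lemma~\ref{L:crit} applies.
\end{proof}

\subsection{Quotients by disjoint cyclic subgroups}

\begin{prop}\label{P:star}
Suppose that there is a vertex $\Lambda_0$ such that the paths from $\Lambda_0$ to $\Lambda_1,\dots,\Lambda_n$ have no edge in common, two by two. Then $\cA=\cH$.
\end{prop}

\begin{proof}
\emph{Step 1: the leading set of $\theta_S$.} If all the $\Lambda_i$ equal $\Lambda_0$, apply Proposition~\ref{P:three}. Otherwise choose an index $*$ and a basis $x,y$ of $\Lambda_0$ with $\Lambda_*=\cO x+\cO\,\ell^ey$, $e\ge1$. Thus $c_*=0$ and $r_*=\ell^{-e}$. For the other indices $c_i,r_i\in\cO$, and $c_i\not\equiv c_j\pmod\ell$ whenever $i\ne j$ and $r_i,r_j$ are both non-units. By \eqref{E:dist}, $|t_i-t_*|=\ell^e$ and $|t_i-t_j|=1$ for distinct $i,j\neq *$.

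Put $\rho_*=\ell^{-e}$, and $\rho_i=|r_i|$ for $i\neq *$. Number the indices so that $\rho_1\le\dots\le\rho_n\le 1$, and write $\rho_T=\prod_{i\in T}\rho_i$. Let $\#S=2m$. Put $\kappa=\ell^{em}$ if $*\in S$, and $\kappa=1$ otherwise.

In \eqref{E:Theta}, the coefficient of $u_T$ has absolute value $\kappa\rho_T$ if $\#T=m-1$. If $\#T=m$, its absolute value is $\kappa\rho_{T\smallsetminus\{*\}}$ when $*\in T$, and at most $\kappa\rho_T$ when $*\notin T$. Therefore the leading set of $\theta_S$ consists of the last $m-1$ elements of $S$.
\smallskip

\emph{Step 2: counting leading sets.} Encode a subset $T\subseteq\{1,\dots,n\}$ as a word, with the letter $\mathsf b$ in the positions of $T$ and $\mathsf a$ elsewhere. By Step 1, suppose the word can be partitioned into subsequences of the form $\mathsf a^{m+1}\mathsf b^{m-1}$. Then $T$ is the leading set of a product of classes $\theta_S$.

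Take positive integers $m_1,\dots,m_h$ with sum $k$. For $1\le p<h$, let $v_p$ be any word with $m_p-1$ letters $\mathsf b$ and $m_{p+1}$ letters $\mathsf a$. Form the word
\[
(\mathsf a^{m_1+1})\,(v_1\mathsf a)\,(v_2\mathsf a)\cdots(v_{h-1}\mathsf a)\,(\mathsf b^{m_h-1}).
\]
It has length $2k$. It admits a partition as above: join the letters $\mathsf a$ of each segment to the letters $\mathsf b$ of the next.

The word determines the data, read from the right. The final run of letters $\mathsf b$ gives $m_h$. Every segment but the last ends with $\mathsf a$. So once $m_p$ is known, the preceding segment is the longest suffix of what remains that contains exactly $m_p+1$ letters $\mathsf a$. Either this suffix exhausts the word, or its number of letters $\mathsf b$ gives $m_{p-1}$.

The number of distinct words so obtained is therefore
\[
\sum_{m_1+\dots+m_h=k}\ \prod_{p=1}^{h-1}\binom{m_p+m_{p+1}-1}{m_{p+1}}.
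\]
This counts plane rooted trees with $k$ edges according to the numbers $m_p$ of vertices at depth $p$. It is thus the Catalan number $\rk\cH$. We conclude by Lemmas~\ref{L:theta} and~\ref{L:crit}.
\end{proof}

\subsection{The integral Hodge conjecture for products of elliptic curves}

\begin{thm}\label{T:A}
Let $X=E_1\times\dots\times E_g$ be a product of complex elliptic curves. Assume that $\min(k,g-k)\le3$, or that each isogeny class without CM satisfies one of the conditions (a), (b), (c) of Theorem~\ref{T:1}. Then $\Hdg^k(X)$ is generated by classes of abelian subvarieties.
\end{thm}

\begin{proof}
Fix a prime $\ell$ and a set $S$ as in Lemma~\ref{L:red}. If the curves indexed by $S$ have CM, apply Proposition~\ref{P:CM}. Suppose they do not. If $\min(k,g-k)\le3$, or in case (c), then $\#S\le6$ and Proposition~\ref{P:six} applies. In case (a), Proposition~\ref{P:four} applies. In case (b), take for $\Lambda_0$ the lattice of $E$. The path to the lattice of $E/C_i$ is trivial if $C_i[\ell]=0$. Otherwise its first edge corresponds to the subgroup $C_i[\ell]$ of order $\ell$. These subgroups are distinct, so Proposition~\ref{P:star} applies. By Lemma~\ref{L:red}, no prime divides the order of $\Hdg^k(X)/A^k(X)$.
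\end{proof}

Together with Proposition~\ref{P:Hodge}, this proves Theorem~\ref{T:1}.

\section{Failure of descent with integral coefficients}\label{S:Q}

The obstruction below is an elementary instance of the topological constraints on real cycle classes studied by Benoist and Wittenberg \cite{BW}.

\begin{proof}[Proof of Theorem~\ref{T:3}]
The period lattice of $E$ is a real multiple of $\Z[i]$. So $E(\C)=\C/\Z[i]$, and complex conjugation $\sigma$ acts by $z\mapsto\bar z$. Write $z_j=x_j+iy_j$ for the coordinates on $E^4$. The mixed K\"unneth component of the graph of multiplication by $i$ is
\[
\eta_{12}=dx_1\wedge dx_2+dy_1\wedge dy_2 .
\]
It is the class of a divisor defined over $\Q(i)$, and Galois conjugation changes its sign. Define $\eta_{34}$ in the same way and put $\alpha=\eta_{12}\wedge\eta_{34}$. The de\,Rham class of the corresponding intersection of divisors is Galois invariant. Hence $\alpha$ is a $\Z$-de\,Rham--Betti class on $E^4$ over $\Q$. It satisfies
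\[
\int_{E^4(\C)}\alpha\wedge dx_1\wedge dx_2\wedge dx_3\wedge dx_4=\pm1 .
\]

It remains to show that $\int_{Z(\C)}dx_1\wedge\dots\wedge dx_4$ is even for every reduced surface $Z\subset E^4$ defined over $\R$. This integral is the degree of the map
\[
f=(x_1,\dots,x_4)\colon Z(\C)\longrightarrow(\R/\Z)^4 .
\]
The real points and the singular points of $Z$ form a set of real dimension at most $2$. Choose a regular value of $f$ outside the image of this set. The fibre over it is finite, and $\sigma$ acts on it freely. Now $f\circ\sigma=f$, and $\sigma$ preserves the orientation of a complex surface. So conjugate points of the fibre have the same local degree, and the degree of $f$ is even.
\end{proof}

\end{document}
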